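\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\rd{\bR^d}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\sE{\mathsf{E}}
\def\sF{\mathsf{F}}
\def\sG{\mathsf{G}}
\def\sH{\mathsf{H}}

\begin{document}

\title[Sharp thresholds for scattering stability]{Sharp regularity thresholds for the deformation stability of the scattering transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mallat's wavelet scattering transform is Lipschitz continuous under small $C^2$ deformations of sufficiently regular signals. Nicola and Trapasso extended this result to the classes $C^\alpha$, $\alpha>1$, and showed that it fails for $\alpha<1$. They left open the Lipschitz case, together with an expected estimate involving only the $L^2$ norm of the signal. We settle both questions in every dimension. Stability holds for Lipschitz deformations, with no logarithmic factor in the deformation cost, whereas the $L^2$ estimate is false for every choice of the filters. We also find the exact regularity that the signal must have in the logarithmic Sobolev scale: stability holds on $H^s_{\log}$ if and only if $s\ge1$ for $C^1$ deformations, and if and only if $s\ge 1/2$ for $C^\alpha$ deformations, $\alpha>1$.
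\end{abstract}
\maketitle

\section{Introduction}

A signal representation meant for classification should change little when its input is slightly warped. For deep convolutional networks this is hard to guarantee, since every layer makes an error and the errors may add up. The scattering transform of Mallat \cite{Ma} is a network with prescribed wavelet filters for which the question can be studied by harmonic analysis. In this note we determine how fast the errors add up, and how the answer depends on the regularity of the deformation.

\subsection{The wavelet scattering transform}
Let $\{\psi_\lambda\}_{\lambda\in\Lambda_J}$ be a wavelet family covering the frequencies above $2^{-J}$, and let $\phi_{2^J}$ be the complementary low-pass filter. For a path $p=(\lambda_1,\dots,\lambda_m)$ in $\cP_J=\bigcup_{m\ge0}\Lambda_J^m$ and a real $f\in L^2(\rd)$, set
\[
U[\lambda]f=|f*\psi_\lambda|,\qquad U[p]f=U[\lambda_m]\cdots U[\lambda_1]f,\qquad S_J[p]f=U[p]f*\phi_{2^J}.
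\]
The scattering transform of $f$ is $S_Jf=\{S_J[p]f\}_{p\in\cP_J}\in\ell^2(\cP_J;L^2(\rd))$. Our standing assumptions on the filters are listed in Section \ref{sec review}.

A field $\tau\colon\rd\to\rd$ with $\|D\tau\|_{L^\infty}\le1/2$ acts on signals by $L_\tau f(x)=f(x-\tau(x))$. Nicola and Trapasso \cite[Theorem 1.2]{NT} proved that, for $0<\alpha<1$,
\begin{multline}\label{eq NT}
\|S_JL_\tau f-S_Jf\|\\ \le C\Big(2^{-J}\|\tau\|_{L^\infty}+\max\Big\{\log\frac{\|\Delta\tau\|_{L^\infty}}{\|D\tau\|_{L^\infty}},1\Big\}\|D\tau\|_{L^\infty}+|D\tau|_{C^\alpha}\Big)\|U[\cP_J]f\|_1,
\end{multline}
where $\|\Delta\tau\|_{L^\infty}$ is the oscillation of $\tau$ and
\[
\|U[\cP_J]f\|_1=\sum_{m\ge0}\Big(\sum_{p\in\Lambda_J^m}\|U[p]f\|_{L^2}^2\Big)^{1/2}.
\]
Mallat's original result \cite[Theorem 2.12]{Ma} has $\|D^2\tau\|_{L^\infty}$ in place of the H\"older seminorm. It is also shown in \cite{NT} that stability fails below $C^1$. At the threshold, the authors formulate the expected bound
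\begin{equation}\label{eq conj}
\|S_JL_\tau f-S_Jf\|\le C\big(2^{-J}\|\tau\|_{L^\infty}+\|D\tau\|_{L^\infty}\big)\|f\|_{L^2}
\end{equation}
as an open problem. They prove it for signals of bandwidth $R$ up to a factor $(1+2^JR)^\eps$, assuming a logarithmic bound for $\|U[\cP_0]f\|_1$ \cite[Theorem 1.3]{NT}.

The size of this mixed norm is governed by the decay of energy across layers. Exponential decay for Sobolev signals was obtained by Waldspurger \cite{Wa} for a class of wavelets on the line, and by F\"uhr and Getter \cite{FG} for suitable band-limited wavelets in any dimension. The latter paper also shows that the mixed norm is infinite on a dense subset of $L^2$. Getter \cite{Ge} proved norm preservation and polynomial decay for general Parseval filter banks. On the side of deformations, Getter and Trapasso \cite{GT} found the sharp threshold $H^{1-\beta}$ for planar wave-packet systems with channels of transverse width $2^{\beta j}$, $\beta<1$. Wavelets correspond to $\beta=1$, where this formula again suggests \eqref{eq conj}. Stability results for related feature maps of finite depth can be found in \cite{CHL,Ch}.

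\subsection{Regularity scales for signals and deformations}
For $s\ge0$ and $J\in\bZ$ set
\[
\|f\|_{s,J}^2=(2\pi)^{-d}\int_{\rd}|\widehat f(\omega)|^2\log^{2s}(e+2^J|\omega|)\,d\omega,
\]
and let $H^s_{\log}$ be the space of real signals with $\|f\|_{s,0}<\infty$. Our first result covers the Lipschitz endpoint. It removes from \eqref{eq NT} both the H\"older seminorm and the logarithmic factor.

\begin{theorem}\label{thm lip}
There exists $C>0$ such that, for all $J\in\bZ$, $f\in L^2(\rd)$ and all bounded Lipschitz $\tau$ with $\|D\tau\|_{L^\infty}\le1/2$,
\[
\|S_JL_\tau f-S_Jf\|\le C\Big(2^{-J}\|\tau\|_{L^\infty}\|f\|_{L^2}+\|D\tau\|_{L^\infty}\min\big\{\|U[\cP_J]f\|_1,\|f\|_{1,J}\big\}\Big).
\]
\end{theorem}

The embeddings in \cite{NT,FG} make \eqref{eq NT} applicable to $H^s_{\log}$ for $s>1$. For the deformations considered there, half a logarithm is in fact enough.

\begin{theorem}\label{thm hol}
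Let $0<\alpha<1$. There exists $C>0$ such that, for all $J\in\bZ$, $f\in H^{1/2}_{\log}$ and $\tau\in C^{1+\alpha}(\rd;\rd)$ with $\|D\tau\|_{L^\infty}\le1/2$,
\[
\|S_JL_\tau f-S_Jf\|\le C\Big(2^{-J}\|\tau\|_{L^\infty}\|f\|_{L^2}+\big(\|D\tau\|_{L^\infty}+2^{\alpha J}|D\tau|_{C^\alpha}\big)\|f\|_{1/2,J}\Big).
\]
\end{theorem}

To discuss optimality, let $\mathcal T$ be the set of $\tau\in C_c^\infty(\rd;\rd)$ with $0<\|D\tau\|_{L^\infty}\le1/2$, and consider the best stability constant at bandwidth $R$:
\[
\cL_\alpha(R)=\sup\Big\{\frac{\|S_0L_\tau f-S_0f\|}{\|\tau\|_{C^\alpha}}:\ \tau\in\mathcal T,\ \|f\|_{L^2}\le1,\ \widehat f(\omega)=0\text{ for }|\omega|>R\Big\}.
\]

\begin{theorem}\label{thm rate}
For every choice of the filters and all large $R$,
\begin{gather}
\cL_\alpha(R)\approx\sqrt{\log R}\qquad\text{for every }\alpha>1,\label{eq rate smooth}\\
\frac{\log R}{(\log\log R)^5}\lesssim\cL_1(R)\lesssim\log R.\label{eq rate lip}
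\end{gather}
The lower bounds persist, with the same constants, if $S_0$ is replaced by any $S_J$ with $J\ge0$. In particular, \eqref{eq conj} is false.
\end{theorem}

We do not know whether some power of $\log\log R$ is needed in \eqref{eq rate lip}. This does not affect the following complete description in the logarithmic Sobolev scale.

\begin{corollary}\label{cor}
Let $\alpha\ge1$ and $s\ge0$. The estimate
\begin{equation}\label{eq iff}
\|S_0L_\tau f-S_0f\|\le C\|\tau\|_{C^\alpha}\|f\|_{s,0},\qquad f\in H^s_{\log},\ \tau\in\mathcal T,
\end{equation}
holds if and only if either $\alpha=1$ and $s\ge1$, or $\alpha>1$ and $s\ge1/2$. In all the other cases, $\sup_{\tau\in\mathcal T}\|S_0L_\tau f-S_0f\|/\|\tau\|_{C^\alpha}=\infty$ for $f$ in a residual subset of $H^s_{\log}$.
\end{corollary}

Let us explain where the two rates come from. A signal of bandwidth $R$ stays in the network for $O(\log R)$ layers, and each layer makes an error $O(\|D\tau\|_{L^\infty})$. If $D\tau$ is H\"older continuous, these errors are almost orthogonal. If $D\tau$ may oscillate at every scale, they can be made to point in the same direction. The difficulty is then to carry them through all the moduli without loss, and we reduce this to a positivity problem on the discrete cube. A similar alternative between square-root and linear growth is known in the estimation of quantum channels \cite{FI}, and this analogy suggested the expansion used in Section \ref{sec hol}.

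\section{Preliminaries and review of the scattering transform}

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d$, the filters and $\alpha$, and $A\approx B$ if also $B\lesssim A$. Signals are real-valued, and $\widehat f(\omega)=\int e^{-i\omega\cdot x}f(x)\,dx$. The symbol $\|\cdot\|$ stands for the $L^2$ norm of a function, the $\ell^2L^2$ norm of a family of functions, or an operator norm. Operators act on families componentwise. We write $[A,B]=AB-BA$ also for nonlinear maps, and $U[P]f=\{U[p]f\}_{p\in P}$. The norm of $C^\alpha$ is the usual one, and $|\cdot|_{C^\alpha}$ is the H\"older seminorm. For a kernel $h$ we set $h_j(x)=2^{jd}h(2^jx)$, and we reserve the letter $\varrho$ for $\varrho(x)=(1+|x|)^{-d-1}$.

\subsection{The filters}\label{sec review}
Let $G$ be a finite group of orthogonal maps containing $-I$, and let $G^+$ be a set of representatives of $G/\{\pm I\}$. For $\lambda=2^jr$, $r\in G^+$, put $|\lambda|=2^j$ and $\psi_\lambda(x)=2^{jd}\psi(2^jr^{-1}x)$. Let $\Lambda_J=\{2^jr:j>-J,\ r\in G^+\}$ and $\cP_\infty=\bigcup_J\cP_J$. Set
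\[
W[\lambda]f=f*\psi_\lambda,\qquad A_Jf=f*\phi_{2^J},\qquad W_Jf=\{A_Jf,(W[\lambda]f)_{\lambda\in\Lambda_J}\},
\]
where $\phi_{2^J}(x)=2^{-Jd}\phi(2^{-J}x)$. We assume throughout that:
\begin{itemize}
\item $\phi$, $\widehat\phi$ and $\widehat\psi$ are real-valued, $\widehat\phi(0)=1$ and $\widehat\psi(0)=0$;
\item $\phi$, $\psi$ and their derivatives up to order two are $O((1+|x|)^{-d-3})$;
\item $|\widehat\phi(2^J\omega)|^2+\frac12\sum_{\lambda\in\Lambda_J}\big(|\widehat\psi(\lambda^{-1}\omega)|^2+|\widehat\psi(-\lambda^{-1}\omega)|^2\big)=1$ for one, hence every, $J$.
\end{itemize}
These are the scattering filters of \cite{NT}, except that we do not need $\phi\ge0$. We have $|\widehat\psi(\omega)|\lesssim\min\{|\omega|,|\omega|^{-2}\}$, so the last identity holds at every $\omega$ by continuity. It says that $W_J$ is an isometry on real functions. Consequently
\begin{equation}\label{eq low}
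\|A_Jf\|^2+\sum_{\lambda\in\Lambda_J\setminus\Lambda_{J'}}\|W[\lambda]f\|^2=\|A_{J'}f\|^2,\qquad J'\le J,
\end{equation}
and
\begin{equation}\label{eq energy}
\sum_{i<m}\|A_JU[\Lambda_J^i]f\|^2+\|U[\Lambda_J^m]f\|^2=\|f\|^2.
\end{equation}
Moreover, $S_J$ and $U[\Lambda_J^m]$ are nonexpansive and positively homogeneous \cite{Ma}.

We will also apply these operators to functions on $\rd$ that depend only on $x_1$ and are periodic. In that case $\|\cdot\|$ is the root mean square over a period. The facts just listed, and those in Section \ref{sec decay}, hold for such functions with the same proofs and with constants independent of the period.

\subsection{Energy decay}\label{sec decay}
The following observation is a variant of \cite[Lemma 2.1]{Ge}.

\begin{lemma}\label{lem pos}
If $u\ge0$, then $\|\varrho_j*u\|\lesssim\|A_{-j}u\|$ for all $j\in\bZ$. In particular,
\[
\|\nabla A_Ju\|\lesssim2^{-J}\|A_Ju\|,\qquad\|A_{J-1}u\|\lesssim\|A_Ju\|.
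\]
\end{lemma}
\begin{proof}
By scaling let $j=0$. Choose a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[0,1]^d$ and with $\widehat\chi$ supported where $\widehat\phi\ge1/2$. Then $\|\chi*u\|\lesssim\|A_0u\|$. Since $\varrho\le\sum_{k\in\bZ^d}c_k\chi(\cdot-k)$ with summable $c_k\ge0$, and $u\ge0$, the claim follows.
\end{proof}

We now prove exponential decay with no admissibility, analyticity or support condition on $\widehat\psi$.

\begin{proposition}\label{pro decay}
There exists $\theta\in(0,1)$ such that, for $f\in H^1$, $J\in\bZ$ and $m\ge1$,
\[
\|U[\Lambda_J^m]f\|^2\lesssim\theta^m2^J\|f\|\|\nabla f\|.
\]
\end{proposition}
\begin{proof}
Set $V(f)=\|f\|\|\nabla f\|$. Since $1-|\widehat\phi(\omega)|^2\lesssim|\omega|$,
\begin{equation}\label{eq high}
\|f\|^2-\|A_Jf\|^2\lesssim2^JV(f).
\end{equation}
The modulus does not increase $V$, so $\sum_{\lambda\in\Lambda_J}V(U[\lambda]f)\le V(f)$ by the Cauchy--Schwarz inequality. We claim that a factor $\theta<1$ is gained when $f=u\ge0$.

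We may assume $V(u)>0$. Let $t=\|\nabla u\|/\|u\|$ and, for $J'\in\bZ$,
\[
a=\|A_{J'}u\|^2/\|u\|^2,\qquad b=\|A_{J'}\nabla u\|^2/\|\nabla u\|^2.
\]
Lemma \ref{lem pos} gives $b\lesssim(2^{J'}t)^{-2}a$, so we can choose $J'$ with $2^{J'}t\approx1$ and $b\le a/4$. By \eqref{eq high}, $\|A_{J'-i}u\|^2\ge\|u\|^2/2$ for some $0\le i\lesssim1$. Using Lemma \ref{lem pos} again, $a\ge a_0$ for a constant $a_0>0$. Apply the Cauchy--Schwarz inequality separately to $\lambda\notin\Lambda_{J'}$ and to $\lambda\in\Lambda_{J'}$. By \eqref{eq low},
\[
\frac1{V(u)}\sum_{\lambda\in\Lambda_J}V(U[\lambda]u)\le\sqrt{ab}+\sqrt{(1-a)(1-b)}\le1-\frac{(\sqrt a-\sqrt b)^2}2\le1-\frac{a_0}8\eqqcolon\theta.
\]
All signals after the first layer are nonnegative. Hence $\sum_{p\in\Lambda_J^{m-1}}V(U[p]f)\lesssim\theta^mV(f)$, and we conclude by applying \eqref{eq high} to each $U[p]f$.
\end{proof}

By density and \eqref{eq energy} we recover the identity $\|S_Jf\|=\|f\|$ of \cite{Ge}. For $g\in H^1$ set $\cN(g)=\log(e+\|\nabla g\|/\|g\|)$, with $\cN(0)=1$. Proposition \ref{pro decay} and the trivial bound $\|U[\Lambda_0^m]g\|\le\|g\|$ give, for a constant $C_0$,
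\begin{equation}\label{eq depth}
\sum_{m>C_0\cN(g)}\|U[\Lambda_0^m]g\|\lesssim\|g\|,\quad\|U[\cP_0]g\|_1\lesssim\cN(g)\|g\|,\quad\|U[\cP_0]g\|^2\lesssim\cN(g)\|g\|^2.
\end{equation}
We also record the elementary inequality
\begin{equation}\label{eq N}
\cN(g)^{2s}\|g\|^2\lesssim(1+j)^{2s}\|g\|^2+4^{-j}\|\nabla g\|^2,\qquad j\ge0,\ 0\le s\le1.
\end{equation}

Suppose next that $f$ is a linear combination of indicators of disjoint boxes with all sides at least $\rho$, or a periodic step function with steps of length at least $\rho$. Then $\|f(\cdot-z)-f\|^2\lesssim|z|\rho^{-1}\|f\|^2$. Therefore
\begin{equation}\label{eq moll}
\|f-f*\varphi_j\|^2\lesssim(2^j\rho)^{-1}\|f\|^2
\end{equation}
if $\varphi$ is $\phi$ or a fixed Schwartz function of integral one. Applying Proposition \ref{pro decay} to $f*\varphi_j$ we get $\|U[\Lambda_J^m]f\|^2\lesssim((2^j\rho)^{-1}+\theta^m2^{J+j})\|f\|^2$. Optimizing in $j$,
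\begin{equation}\label{eq step}
\|U[\Lambda_J^m]f\|\lesssim\min\{1,(\theta^m2^J/\rho)^{1/4}\}\|f\|,\qquad\|U[\cP_J]f\|_1\lesssim\log(e+2^J/\rho)\|f\|.
\end{equation}

\subsection{Commutators along the cascade}
We need the following form of \cite[Lemma 2.13]{Ma}.

\begin{lemma}\label{lem tele}
Let $E$ be a bounded linear map into $L^2(\rd)$, defined on $L^2(\rd)$ or on a finite orthogonal sum of spaces of periodic functions. If $|Ev|=E|v|$ for all complex $v$, then for real $v$
\[
\|[S_J,E]v\|\le\|[W_J,E]\|\,\|U[\cP_J]v\|_1.
\]
\end{lemma}
\begin{proof}
Let $d_m=\|[U[\Lambda_J^m],E]v\|$ and $o_m=\|[A_JU[\Lambda_J^m],E]v\|$. Since $W_J$ is an isometry and the modulus is nonexpansive,
\[
(o_m^2+d_{m+1}^2)^{1/2}\le d_m+\|[W_J,E]\|\,\|U[\Lambda_J^m]v\|.
\]
Thus $(\sum_{i<m}o_i^2+d_m^2)^{1/2}$, which vanishes for $m=0$, increases at each step by at most the last term.
\end{proof}

\section{Stability results for Lipschitz deformations}\label{sec lip}
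In this section and the next, $\eps=\|D\tau\|_{L^\infty}\le1/2$ and $\Phi(x)=x-\tau(x)$. The map $\Phi$ is bi-Lipschitz, $\det D\Phi\approx1$ and $|\det D\Phi-1|\lesssim\eps$.

We use the $T(1)$ theorem for square functions \cite{CJ,Se} in its dyadic form. Let $\Theta_j$, $j\in\bZ$, be integral operators with kernels $k_j(x,y)$ that are Lipschitz in $y$. Suppose that
\begin{equation}\label{eq T1}
|k_j(x,y)|+2^{-j}|\nabla_yk_j(x,y)|\le\kappa\varrho_j(x-y),\qquad\sum_{2^{-j}\le r}\int_B|\Theta_j1|^2\le\kappa^2|B|
\end{equation}
for every ball $B$, where $r$ is the radius of $B$. Then $\sum_j\|\Theta_jf\|^2\lesssim\kappa^2\|f\|^2$.

The next estimate is a short application of this theorem. Related bounds for Lipschitz changes of variables and Lipschitz vector fields appear in \cite{DGTZ,GT}.

\begin{proposition}\label{pro comm}
We have $\|[W_J,L_\tau]\|\lesssim\|D\tau\|_{L^\infty}$, uniformly in $J$.
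\end{proposition}
\begin{proof}
Let $h$ be $\phi$ or one of the rotated copies of $\psi$, and $Z_jf=f*h_j$. Let $\Theta_j$ have kernel
\[
k_j(x,y)=h_j(x-y)-h_j(\Phi(x)-\Phi(y)),
\]
and set $b=1-1/(\det D\Phi\circ\Phi^{-1})$, so that $\|b\|_{L^\infty}\lesssim\eps$. The change of variable $w=\Phi(y)$ gives
\begin{equation}\label{eq split}
[Z_j,L_\tau]f=\Theta_jL_\tau f-L_\tau Z_j(bf),\qquad\Theta_j1=(Z_jb)\circ\Phi.
\end{equation}
The segment joining $x-y$ to $\Phi(x)-\Phi(y)$ has length at most $\eps|x-y|$, and its distance from the origin is at least $|x-y|/2$. Apply the mean value theorem to $h_j$ and $\nabla h_j$, and use $|D\Phi-I|\le\eps$. This gives the first condition in \eqref{eq T1} with $\kappa\lesssim\eps$. In particular each $[Z_j,L_\tau]$ has norm $O(\eps)$, which takes care of $A_J$.

Now let $h$ be a wavelet, so that $\sum_j\|Z_jg\|^2\lesssim\|g\|^2$. If $B$ has radius $r$, then $\Phi(B)$ lies in a ball $B'$ of radius $3r/2$. We have $\sum_j\|Z_j(b\one_{2B'})\|^2\lesssim\eps^2|B|$, while $|Z_j(b-b\one_{2B'})|\lesssim\eps(2^jr)^{-1}$ on $B'$. This proves the second condition in \eqref{eq T1} with $\kappa\lesssim\eps$. By \eqref{eq split}, $\sum_j\|[Z_j,L_\tau]f\|^2\lesssim\eps^2\|f\|^2$.
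\end{proof}

To reach the endpoints $s=1$ and $s=1/2$ we treat separately the subtrees issuing from the first layer.

\begin{lemma}\label{lem first}
Let $0<s\le1$. Suppose that $\|[S_0,L_\tau]g\|\le\kappa\,\cN(g)^s\|g\|$ for all nonnegative $g\in H^1$. Then $\|[S_0,L_\tau]f\|\lesssim(\kappa+\eps)\|f\|_{s,0}$ for all $f$.
\end{lemma}
\begin{proof}
Let $g_\lambda=U[\lambda]f\in H^1$. Since $S_0f=\{A_0f,(S_0g_\lambda)_{\lambda\in\Lambda_0}\}$ and $S_0$ is nonexpansive,
\[
\|[S_0,L_\tau]f\|\le\|[W_0,L_\tau]f\|+\Big(\sum_{\lambda\in\Lambda_0}\|[S_0,L_\tau]g_\lambda\|^2\Big)^{1/2}.
\]
The first term is $O(\eps\|f\|)$. For the second, \eqref{eq N} with $2^j=|\lambda|$ gives
\[
\sum_{\lambda\in\Lambda_0}\cN(g_\lambda)^{2s}\|g_\lambda\|^2\lesssim\int|\widehat f(\omega)|^2\sum_{\lambda\in\Lambda_0}|\widehat\psi(\lambda^{-1}\omega)|^2\Big(\log^{2s}(e+|\lambda|)+\frac{|\omega|^2}{|\lambda|^2}\Big)d\omega.
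\]
The inner sum is $O(\log^{2s}(e+|\omega|))$, because $|\widehat\psi(\xi)|\lesssim\min\{|\xi|,|\xi|^{-2}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm lip}]
Replacing $f$ by $2^{Jd/2}f(2^J\cdot)$ and $\tau$ by $2^{-J}\tau(2^J\cdot)$, we may take $J=0$. For $v\in H^1$,
\[
\|L_\tau v-v\|\le\|\tau\|_{L^\infty}\int_0^1\|L_{t\tau}\nabla v\|\,dt\lesssim\|\tau\|_{L^\infty}\|\nabla v\|.
\]
Lemma \ref{lem pos} gives $\|\nabla S_0[p]f\|\lesssim\|S_0[p]f\|$ for $p\ne\emptyset$, and clearly $\|\nabla A_0f\|\lesssim\|f\|$. Hence
\begin{equation}\label{eq transl}
\|S_0L_\tau f-S_0f\|\lesssim\|\tau\|_{L^\infty}\|f\|+\|[S_0,L_\tau]f\|.
\end{equation}
By Lemma \ref{lem tele} and Proposition \ref{pro comm}, the last term is $O(\eps\|U[\cP_0]f\|_1)$. By \eqref{eq depth}, the hypothesis of Lemma \ref{lem first} then holds with $s=1$ and $\kappa\lesssim\eps$. So the same term is also $O(\eps\|f\|_{1,0})$.
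\end{proof}

\section{Stability results for $C^{1+\alpha}$ deformations}\label{sec hol}

\begin{proof}[Proof of Theorem \ref{thm hol}]
Again let $J=0$, and put $\kappa=\eps+|D\tau|_{C^\alpha}$. The operator $L=(\det D\Phi)^{1/2}L_\tau$ is unitary, commutes with the modulus and satisfies $\|L-L_\tau\|\lesssim\eps$. By \eqref{eq transl} and Lemma \ref{lem first}, it suffices to show that
\begin{equation}\label{eq goal}
\|[S_0,L]g\|\lesssim\kappa\,\cN^{1/2},\qquad\cN=\cN(g),
\end{equation}
for nonnegative $g\in H^1$ with $\|g\|=1$.

\medskip\noindent\textbf{Step 1. The error made in one layer.}
Write $W=W_0$, $W'=L^{-1}WL$ and $K=W'-W$. By Proposition \ref{pro comm}, $\|K\|\lesssim\eps$. We claim that, for $u\ge0$ and real $w$,
\begin{equation}\label{eq layer}
\|W'(u+w)-Wu\|^2\le\|w\|^2+C\eps^2\|u\|^2+C\|w\|\Big(\eps^2\|u\|+\kappa\sum_{j\ge0}2^{-\alpha j}\|A_{-j}u\|\Big).
\end{equation}
The left-hand side equals $\|w\|^2+\|Ku\|^2+2\operatorname{Re}\langle W'w,Ku\rangle$. Both $W$ and $W'$ are isometries on real functions, so
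\[
\operatorname{Re}\big(\langle Ww,Ku\rangle+\langle Kw,Wu\rangle+\langle Kw,Ku\rangle\big)=0.
\]
Let $Z$ run over the components of $W$, and let $Z'=L^{-1}ZL$. These operators are self-adjoint, since $\widehat\phi$ and $\widehat\psi$ are real. It follows that
\begin{equation}\label{eq cross}
2\operatorname{Re}\langle W'w,Ku\rangle=\operatorname{Re}\langle Kw,Ku\rangle+\operatorname{Re}\sum_Z\langle w,[Z,Z']u\rangle.
\end{equation}

Let $Z$ be the convolution with $h_j$, $j\ge0$, and let $\Psi=\Phi^{-1}$. The kernel of $Z'$ is
\[
k(x,y)=\big(\det D\Psi(x)\det D\Psi(y)\big)^{1/2}h_j\big(P(x,y)(x-y)\big),
\]
where $P(x,y)=\int_0^1D\Psi(y+t(x-y))\,dt$. We have $|D\Psi|_{C^\alpha}\lesssim\kappa$. Also, every average $P$ of values of $D\Psi$ satisfies $Pv\cdot v\ge\frac29|v|^2$. The mean value theorem therefore gives
\[
|k(x-z,y-z)-k(x,y)|\lesssim\kappa|z|^\alpha\varrho_j(x-y).
\]
Since
\[
[Z,Z']u(x)=\iint h_j(z)\big(k(x-z,y)-k(x,y+z)\big)u(y)\,dz\,dy
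\]
and $|z|^\alpha|h_j(z)|\lesssim2^{-\alpha j}\varrho_j(z)$, we get $|[Z,Z']u|\lesssim\kappa2^{-\alpha j}\varrho_j*\varrho_j*u$. Now \eqref{eq layer} follows from \eqref{eq cross} and Lemma \ref{lem pos}.

\medskip\noindent\textbf{Step 2. The time spent at low frequencies.}
We show that
\begin{equation}\label{eq occ}
\sum_{p\in\cP_0}\|A_{-j}U[p]g\|^2\lesssim1+j,\qquad j\ge0.
\end{equation}
The paths in $\cP_{-j}$ contribute $\|S_{-j}g\|^2=1$. Every other path is uniquely a concatenation $(q,\lambda,p')$ with $q\in\cP_{-j}$, $\lambda\in\Lambda_0\setminus\Lambda_{-j}$ and $p'\in\cP_0$. By \eqref{eq depth}, \eqref{eq N} and \eqref{eq low}, these paths contribute at most
\[
\sum_{q,\lambda}\|U[\cP_0]U[\lambda]U[q]g\|^2\lesssim\sum_{q\in\cP_{-j}}\big((1+j)\|A_{-j}U[q]g\|^2+4^{-j}\|\nabla A_{-j}U[q]g\|^2\big).
\]
This is $O(1+j)$ by Lemma \ref{lem pos}, which proves \eqref{eq occ}. Use the Cauchy--Schwarz inequality for $m\le C_0\cN$, and \eqref{eq depth} for larger $m$, to deduce
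\begin{equation}\label{eq occ2}
\sum_{m\ge0}\|A_{-j}U[\Lambda_0^m]g\|\lesssim(1+j)^{1/2}\cN^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 3. Summation over the layers.}
Define $d_m$ and $o_m$ as in the proof of Lemma \ref{lem tele}, with $E=L$ and $v=g$. Let $X^2=\sup_m(\sum_{i<m}o_i^2+d_m^2)$. Then $\|[S_0,L]g\|\le X\le2$, by \eqref{eq energy}. Apply \eqref{eq layer} with $u=U[p]g$ and $u+w=L^{-1}U[p]Lg$, and sum over $p\in\Lambda_0^m$:
\[
o_m^2+d_{m+1}^2\le d_m^2+C\eps^2\|U[\Lambda_0^m]g\|^2+CX\Big(\eps^2\|U[\Lambda_0^m]g\|+\kappa\sum_{j\ge0}2^{-\alpha j}\|A_{-j}U[\Lambda_0^m]g\|\Big).
\]
Summing in $m$ and using \eqref{eq depth} and \eqref{eq occ2}, we find $X^2\lesssim\eps^2\cN+X(\eps^2\cN+\kappa\cN^{1/2})$. Hence $X\lesssim\kappa\cN^{1/2}+\eps^2\cN$. This gives \eqref{eq goal} if $\eps^2\cN\le1$. Otherwise \eqref{eq goal} follows from $X\le2$.
\end{proof}

The upper bounds in Theorem \ref{thm rate} follow at once from Theorems \ref{thm lip} and \ref{thm hol}. The next two sections contain the lower bounds.

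\section{Instability results for smooth deformations}\label{sec smooth}

\subsection{Separation of scales}
A \emph{pattern of complexity $B$} is a periodic step function $g$ of $x_1$ whose steps have length at least $1/B$ times the period. For $q\in\cP_\infty$, let $\sigma_q(g)$ be the mean value of $U[q]g$, and let $\sigma(g)=(\sigma_q(g))_q$. This vector is unchanged by translations of $g$, and
\begin{equation}\label{eq cov}
\sigma_q(g(2^l\cdot))=\sigma_{2^{-l}q}(g),\qquad l\in\bZ.
\end{equation}
Let $\ell$ be the period. The function $S_J[q]g$ has mean $\sigma_q(g)$. Its distance from this constant is $O(2^{-J}\ell\|U[q]g\|)$, since $|\widehat\phi(\omega)|\lesssim|\omega|^{-1}$. Norm preservation and \eqref{eq step} then give
\begin{equation}\label{eq mean}
\|g\|^2-\sum_{q\in\cP_J}\sigma_q(g)^2=\sum_{q\in\cP_J}\|S_J[q]g-\sigma_q(g)\|^2\lesssim\frac{\ell^2}{4^J}\log^2\Big(e+\frac{2^JB}\ell\Big)\|g\|^2.
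\end{equation}
Letting $J\to\infty$, we see that $\|\sigma(g)\|_{\ell^2}=\|g\|$.

For an interval $I$ set $Q_I=I\times[0,1]^{d-1}$. Let $M\ge16$ be a power of $16$, and let $\ell\le1/M$ be a power of $2$. We say that $u$ is \emph{of type $(\ell,M,B)$} if it is a finite sum
\[
u=\sum_Ig_I\one_{Q_I}
\]
over disjoint intervals, where $g_I$ is a pattern of complexity $B$ with period in $[\ell/2,2\ell]$, and $I$ consists of $M$ periods of $g_I$. We then define
\[
u_q=\sum_I\sigma_q(g_I)\one_{Q_I},\quad q\in\cP_\infty,\qquad\text{so that}\quad\sum_q\|u_q\|^2=\|u\|^2.
\]
The next lemma allows us to replace $u$ by the family $(u_q)$, in which the finest scale has disappeared.

\begin{lemma}\label{lem hom}
Let $u,v$ be of type $(\ell,M,B)$. Put $\delta=M^{-1/8}\log(BM)$ and $2^{J'}=M^{1/4}\ell$. Then, extending $S_{J'}u$ by zero to $\cP_\infty$,
\begin{equation}\label{eq hom1}
\|S_{J'}u-(u_q)_{q\in\cP_\infty}\|\lesssim\delta\|u\|.
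\end{equation}
Moreover, uniformly in $J\ge0$,
\begin{equation}\label{eq hom2}
\|S_Ju-S_Jv\|=\Big(\sum_{q\in\cP_\infty}\|S_Ju_q-S_Jv_q\|^2\Big)^{1/2}+O\big(\delta(\|u\|+\|v\|)\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $r=M^{1/2}\ell$ and $\chi_I(x)=\min\{1,\operatorname{dist}(x,Q_I^c)/r\}$. Consider families $w=(w_I)$, where $w_I$ has the same period as $g_I$, with norm $\|w\|^2=\sum_I|I|\|w_I\|^2$. Set $Ew=\sum_I\chi_Iw_I$. Then $\|E\|\le1$ and $|Ew|=E|w|$. For any filter $h_j$,
\[
(h_j*Ew-E(h_j*w))(x)=\int h_j(z)\sum_I\big(\chi_I(x-z)-\chi_I(x)\big)w_I(x-z)\,dz.
\]
For fixed $x$ and $z$, at most two terms of the sum are nonzero. As a function of $x$, the term of index $I$ is supported in $Q_I\cup(Q_I+z)$. So the sum has norm at most $2|z|r^{-1}\|w\|$. Summing over the filters, we get $\|[W_{J'},E]\|\lesssim2^{J'}/r=M^{-1/4}$.

Let $g=(g_I)$, so that $\|g\|=\|u\|$. The first bound in \eqref{eq step} gives $\|U[\cP_{J'}]g\|_1\lesssim\log(BM)\|u\|$. By Lemma \ref{lem tele}, $\|S_{J'}Eg-ES_{J'}g\|\lesssim\delta\|u\|$. The boundary layers where $0<\chi_I<1$ carry a fraction $O(M^{-1/2})$ of the energy of $u$, and of each $u_q$. Finally, by \eqref{eq mean} we may replace $S_{J'}[q]g_I$ by $\sigma_q(g_I)$, and include the paths $q\notin\cP_{J'}$, with an error $O(\delta\|u\|)$. This proves \eqref{eq hom1}.

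Let $S_J^\flat f$ be obtained from $S_Jf$ by setting to zero the entries whose path begins with an element of $\Lambda_{J'}$. Cutting each path of $\cP_J$ after its longest initial segment in $\cP_{J'}$, we have
\[
\|S_Ju-S_Jv\|^2=\sum_{q\in\cP_{J'}}\|S_J^\flat U[q]u-S_J^\flat U[q]v\|^2.
\]
By nonexpansiveness and \eqref{eq low},
\[
\|S_J^\flat f-S_J^\flat f'\|\le\|A_{J'}(f-f')\|,\qquad\|S_Jf-S_J^\flat f\|^2\le\|f\|^2-\|A_{J'}f\|^2.
\]
Also $\|u_q-A_{J'}u_q\|\lesssim M^{-3/8}\|u_q\|$, by \eqref{eq moll}. Hence
\[
\|S_J^\flat U[q]u-S_Ju_q\|\le\|S_{J'}[q]u-u_q\|+CM^{-3/16}\|u_q\|,\qquad q\in\cP_{J'}.
\]
The same holds for $v$, and \eqref{eq hom2} follows from \eqref{eq hom1}.
\end{proof}

\subsection{Dilations of lacunary products}
The scattering transform of a lacunary product is close to a tensor product. We exploit this by doubling the number of factors at each step.

\begin{proof}[Proof of the lower bound in \eqref{eq rate smooth}]
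Let $M_i=2^{32(i+i_0)}$, where the integer $i_0\ge1$ will be fixed below. Let $g_0=\sqrt2\,\one_{[0,1/2)+\bZ}$ and $B_0=2$, and define
\[
g_{i+1}(x_1)=g_i(x_1)\,g_i(B_iM_ix_1),\qquad B_{i+1}=B_i^2M_i.
\]
Each $g_i$ is nonnegative, has period $1$ and norm $1$, and is constant on the intervals of the grid $B_i^{-1}\bZ$. We have $\log B_i\lesssim i_02^i$, and therefore
\[
\delta_i\coloneqq M_i^{-1/8}\log(B_{i+1}M_i)\lesssim i_02^{-4i_0}8^{-i}.
\]
For $t,t'\in[1,2]$ consider the nonnegative unit vectors $\Gamma_i(t)=\sigma(g_i(\cdot/t))$, and let $a_i=\langle\Gamma_i(t),\Gamma_i(t')\rangle\in[0,1]$. Let $b_t=t^{-1/2}\one_{Q_{[0,t]}}$ and $\mu=\langle S_Jb_t,S_Jb_{t'}\rangle$. Since $S_J$ is nonexpansive and preserves the norm, $2^{-1/2}\le\langle b_t,b_{t'}\rangle\le\mu\le1$.

For $u,v$ of norm one, \eqref{eq hom2} gives $\langle S_Ju,S_Jv\rangle=\sum_q\langle S_Ju_q,S_Jv_q\rangle+O(\delta)$. We apply this to $u=b_t\,g_{i+1}(M_ix_1/t)$ and $v=b_{t'}\,g_{i+1}(M_ix_1/t')$ in two ways, using \eqref{eq cov}. Removing the whole pattern $g_{i+1}$ gives $a_{i+1}\mu+O(\delta_i)$. Removing its two factors one after the other gives $a_i^2\mu+O(\delta_i)$. Hence
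\begin{equation}\label{eq square}
a_{i+1}=a_i^2+O(\delta_i).
\end{equation}

Let $D_i\in[0,2]$ be the maximum of $\|\Gamma_i(t)-\Gamma_i(t')\|^2=2-2a_i$ over the dyadic intervals $[t,t']\subset[1,2]$ of length $2^{-i}$. We have $D_0>0$. Otherwise \eqref{eq cov} and square summability would force $\sigma_q(g_0)=0$ for all $q\ne\emptyset$, which is impossible because $\sigma_\emptyset(g_0)<1=\|\sigma(g_0)\|$.

Apply \eqref{eq square} to a maximizing interval and bisect it. The triangle inequality gives
\[
D_{i+1}\ge\tfrac12D_i(1-D_i/4)-C\delta_i.
\]
The function $x(1-x/4)$ increases on $[0,2]$. So the numbers $x_i=\min\{1,2^iD_i\}$ satisfy $x_{i+1}\ge(1-2^{-i-2})x_i-C2^i\delta_i$. If $i_0$ is large enough, it follows that $x_i\ge x_0/4$ for all $i$. Thus $D_i\gtrsim2^{-i}$.

Let $i$ be large, let $[t,t']$ attain $D_i$, and put $f_t=b_t\,g_i(M_ix_1/t)$. Then
\[
\|S_Jf_t-S_Jf_{t'}\|^2=2-2a_i\mu+O(\delta_i)\ge D_i-C\delta_i\gtrsim2^{-i}.
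\]
Fix $\tau_0\in C_c^\infty(\rd;\rd)$ equal to $(x_1,0,\dots,0)$ on $[-3,3]^d$, and let $\tau=(1-t/t')\tau_0$. Then $\|\tau\|_{C^\alpha}\lesssim2^{-i}$ and $L_\tau f_t=(t'/t)^{1/2}f_{t'}$. Hence $\|S_JL_\tau f_t-S_Jf_t\|\gtrsim2^{-i/2}$.

By \eqref{eq moll}, restricting the spectrum of $f_t$ to $|\omega|\le R$ changes $f_t$ by $O(2^{-i})$ as soon as $R\ge4^iM_iB_i$. For such $R$ we get $\cL_\alpha(R)\gtrsim2^{i/2}$. Since $\log(4^iM_iB_i)\lesssim2^i$, we can choose $2^i\approx\log R$.
\end{proof}

\section{Instability results for $C^1$ deformations}\label{sec c1}
We first build an example on the discrete cube, for a cascade of sums and moduli of differences as in Haar scattering \cite{CCM}. We then transplant it to $\rd$ by means of Lemma \ref{lem hom}.

\subsection{A positivity problem on the cube}
Give $\{\pm1\}^N$ the uniform probability measure. For a function $F$ on it and $0\le k\le N$, consider the partial Walsh transform
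\[
F^{[k]}(y_1,\dots,y_k;p_{k+1},\dots,p_N)=2^{k-N}\sum_{y_{k+1},\dots,y_N}F(y)\prod_{l>k}y_l^{p_l},\qquad p_l\in\{0,1\}.
\]
We call $F$ \emph{hereditarily nonnegative} if $F^{[k]}\ge0$ for every $k$. Writing $F=F_0+y_kF_1$ with $F_0,F_1$ independent of $y_k$, define
\[
Y_kF=F_1-y_kF_0,\qquad Y=Y_1+\dots+Y_N.
\]
Each $Y_k$ is real, antisymmetric and of norm one.

\begin{proposition}\label{pro cube}
For every large $n=2^m$ there exist $N$, with $n\le N\lesssim nm^4$, and hereditarily nonnegative $F,H$ on $\{\pm1\}^N$ such that $\|F\|,\|H\|\le1$ and $\langle YF,H\rangle\gtrsim n$.
\end{proposition}

We will find a complex function $Z$ with $\langle YZ,Z\rangle=in\|Z\|^2$, and a real function $\Omega$ of comparable norm whose partial transforms dominate those of $Z$. The building blocks imitate the radial functions and the ramified characters of a local field, and their behaviour under the Fourier transform \cite{Ta}. No result of that theory is needed.

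\begin{proof}
\textbf{Step 1. One block.}
The following functions of one variable $y=\pm1$ have norm one:
\[
1,\qquad y,\qquad\delta_\pm=(1\pm y)/\sqrt2,\qquad z=(1+iy)/\sqrt2.
\]
Note that $|y|=|z|=1$ and $Y_1z=iz$, and that all the Walsh coefficients of $z,\delta_+,\delta_-$ have modulus $2^{-1/2}$. On a block of $b$ variables, with $b$ even, define
\begin{align*}
\omega_s&=1^{\otimes s}\otimes\delta_+^{\otimes(b-s)},&&0\le s\le b,\\
\zeta_s&=1^{\otimes(s-2)}\otimes y\otimes z\otimes\delta_-\otimes\delta_+^{\otimes(b-s-1)},&&2\le s\le b-1.
\end{align*}
Each $\omega_s$ is hereditarily nonnegative, and $\langle\omega_s,\omega_t\rangle=2^{-|s-t|/2}$.

The identity $1=(\delta_++\delta_-)/\sqrt2$ gives $\omega_s=(\omega_{s-1}+|\zeta_{s-1}|)/\sqrt2$. The identity $\delta_+=(1+y)/\sqrt2$ gives $\omega_s^{[0]}=(\omega_{s+1}^{[0]}+|\zeta_{s+2}^{[0]}|)/\sqrt2$. By iteration, for $4m+3\le s\le b-4m-3$,
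\begin{equation}\label{eq ends}
\omega_s^{[b]}\ge\sum_{t=0}^{4m}2^{-(t+1)/2}|\zeta^{[b]}_{s-t-1}|,\qquad\omega_s^{[0]}\ge\sum_{t=0}^{4m}2^{-(t+1)/2}|\zeta_{s+t+2}^{[0]}|.
\end{equation}
Furthermore, for every $0\le j\le b$,
\begin{equation}\label{eq mid}
|\zeta_s^{[j]}|\le\sqrt2\,\big(\omega_{s-2}+\omega_{s-1}+\omega_s+\omega_{s+1}\big)^{[j]}.
\end{equation}
Indeed, comparing the factors one by one, $|\zeta_s^{[j]}|$ is at most $\sqrt2\,\omega_{s+1}^{[j]}$ if $j\ge s+1$, equals $\omega_j^{[j]}$ if $j\in\{s-1,s\}$, and is at most $\sqrt2\,\omega_{s-2}^{[j]}$ if $j\le s-2$.

\medskip\noindent\textbf{Step 2. Many blocks.}
Let $N=nb$. Given Laurent polynomials $a=\sum_sa_sX^s$ and $c=\sum_sc_sX^s$ in $X=(X_1,\dots,X_n)$ with nonnegative coefficients, set
\[
\Omega=\sum_{s\in\bZ^n}a_s\bigotimes_{l=1}^n\omega_{b/2+s_l},\qquad Z=\sum_{s\in\bZ^n}c_s\bigotimes_{l=1}^n\zeta_{b/2+s_l}.
\]
All the exponents used below are $O(m^4)$. We take $b\approx m^4$ so large that every index lies in the range where \eqref{eq ends} holds.

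If $s<t$, the factors of $\zeta_s$ and $\zeta_t$ are orthogonal in two places, namely $s-1$ and $t+1$. For any $s,t$, the factors of $\zeta_s$ and $\omega_t$ are orthogonal in place $s-1$ or in place $s+1$; this happens in each of the $n\ge2$ blocks. Each $Y_k$ acts on one variable only. Its diagonal matrix element is $i$ on the factor $z$ and $0$ on real factors. Therefore
\begin{equation}\label{eq YZ}
\|Z\|=\|c\|_{L^2(\mathbb T^n)},\qquad\langle YZ,Z\rangle=in\|Z\|^2,\qquad\langle YZ,\Omega\rangle=0,
\end{equation}
where the torus $\mathbb T^n=\{|X_l|=1\}$ carries its normalized measure. The formula for $\langle\omega_s,\omega_t\rangle$ gives
\begin{equation}\label{eq Omega}
\|\Omega\|^2=\int_{\mathbb T^n}|a|^2\prod_{l=1}^n\frac1{2|1-2^{-1/2}X_l|^2}.
\end{equation}

Introduce the Laurent polynomials
\[
\sA_l=\sum_{t=0}^{4m}2^{-(t+1)/2}X_l^{-t-1},\qquad\sB_l=\sum_{t=0}^{4m}2^{-(t+1)/2}X_l^{t+2},\qquad\sF_l=\sum_{t=-2}^1X_l^t.
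\]
For $I\subset\{1,\dots,n\}$ let $\sA_I=\prod_{l\in I}\sA_l$, and write $\sA$ for the product over all $l$. We use the same notation for $\sB$. Let $\preceq$ denote coefficientwise inequality. Suppose that
\begin{equation}\label{eq coef}
\sF_k\,c\preceq40\,\sA_{[1,k)}\sB_{(k,n]}\,a,\qquad1\le k\le n.
\end{equation}
Consider a partial transform whose cut falls in block $k$. Use the first inequality of \eqref{eq ends} in the blocks before $k$, the second in the blocks after $k$, and \eqref{eq mid} in block $k$. Since $40\sqrt2<60$, we obtain from \eqref{eq coef} that
\begin{equation}\label{eq dom}
|Z^{[j]}|\le60\,\Omega^{[j]},\qquad0\le j\le N.
\end{equation}

\medskip\noindent\textbf{Step 3. Choice of the coefficients.}
Let $\mathcal D$ be the family of the $2n-1$ dyadic subintervals of $\{1,\dots,n\}$. Each index lies in $m+1$ of them, and each $[1,k)$ is a disjoint union of at most $m$ of them. Put $\rho=2^{-1/m}$, $T=3m^2$ and $\sE_l=\sF_l\sB_l/20$. For $T'\in\{T,T+1\}$ let
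\[
\sG_I^{(T')}=\sum_{t=0}^{T'}\rho^t\sB_I^t\sA_I^{T'-t},\qquad\sH_l^{(T')}=\sum_{t=0}^{T'}\sE_l^t,
\]
and define
\[
a=\prod_{I\in\mathcal D}\sG_I^{(T+1)}\prod_{l=1}^n\sH_l^{(T+1)},\qquad c'=\prod_{I\in\mathcal D}\sG_I^{(T)}\prod_{l=1}^n\sH_l^{(T)},\qquad c=\sA^{m+1}\sB\,c'.
\]
The exponents of each variable are $O(m^2T)=O(m^4)$, as required.

To check \eqref{eq coef}, use $\sG_I^{(T+1)}\succeq\rho\,\sB_I\sG_I^{(T)}$ for the intervals that make up $[1,k)$, and $\sG_I^{(T+1)}\succeq\sA_I\sG_I^{(T)}$ for all the others. Use also $\sH_k^{(T+1)}\succeq\sE_k\sH_k^{(T)}$, and $\sH_l^{(T+1)}\succeq\sH_l^{(T)}$ for $l\ne k$. Since $\rho^m=1/2$, this gives
\[
a\succeq\tfrac12\,\sB_{[1,k)}\,\sA_{[k,n]}\,\sA^m\,\sE_k\,c'.
\]
Multiplying by $40\,\sA_{[1,k)}\sB_{(k,n]}$ yields \eqref{eq coef}.

We now compare the norms. On $\mathbb T^n$ we have $|\sE_l|\le1/2$ and
\[
|\sA_l|=|\sB_l|\ge\frac{1-n^{-2}}{\sqrt2\,|1-2^{-1/2}X_l|}.
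\]
Thus $\sG_I^{(T')}$ and $\sH_l^{(T')}$ are geometric sums whose ratios have modulus at most $\rho$, and $\rho^T=n^{-3}$. Summing them, we find
\[
|\sG_I^{(T+1)}|\le(1+4n^{-3})|\sA_I||\sG_I^{(T)}|,\qquad|\sH_l^{(T+1)}|\le(1+4n^{-3})|\sH_l^{(T)}|.
\]
There are fewer than $3n$ factors, so $|\sA\,a|\le2|\sA|^{m+2}|c'|=2|c|$ for large $n$. By \eqref{eq Omega} and \eqref{eq YZ}, $\|\Omega\|\le2\|\sA\,a\|_{L^2(\mathbb T^n)}\le4\|Z\|$.

Finally let $F=60\,\Omega+\operatorname{Im}Z$ and $H=60\,\Omega+\operatorname{Re}Z$. These functions are hereditarily nonnegative by \eqref{eq dom}, and their norms are at most $241\|Z\|$. By \eqref{eq YZ} and antisymmetry,
\[
\langle YF,H\rangle=\langle Y\operatorname{Im}Z,\operatorname{Re}Z\rangle=\frac n2\|Z\|^2.
\]
It remains to divide $F$ and $H$ by $241\|Z\|$.
\end{proof}

\subsection{Transplantation to $\rd$}
Let $\gamma_{w,\ell}$ be the indicator of $[0,w\ell)+\ell\bZ$, $0<w<1$. Its mean is $w$ and its norm is $\sqrt w$, and wavelets annihilate constants. Hence there is a nonnegative unit vector $\nu(w,\ell)$, indexed by the nonempty paths, such that $g=a\gamma_{w,\ell}+a'(1-\gamma_{w,\ell})$ satisfies
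\begin{equation}\label{eq two}
\sigma_\emptyset(g)=wa+(1-w)a',\qquad\sigma_q(g)=\sqrt{w(1-w)}\,|a-a'|\,\nu_q(w,\ell)\quad(q\ne\emptyset)
\end{equation}
for all real $a,a'$.

\begin{lemma}\label{lem cont}
Let $\ell$ be a power of $2$ and let $\eps>0$ be small. If $|w-1/2|\le\eps$ and $|\ell'/\ell-1|\le\eps$, then
\[
\|\sigma(\gamma_{w,\ell'})-\sigma(\gamma_{1/2,\ell})\|\lesssim\eps\log(1/\eps).
\]
\end{lemma}
\begin{proof}
Let $M\approx\eps^{-16}$ be a power of $16$. By \eqref{eq cov} we may assume $\ell=1/M$. Put $Q=Q_{[0,1]}$, $Q'=Q_{[0,M\ell']}$, $u=\gamma_{1/2,\ell}\one_Q$ and $u'=\gamma_{w,\ell'}\one_{Q'}$. A piecewise affine change of the variable $x_1$ gives $u'=L_\tau u$ and $\one_{Q'}=L_\tau\one_Q$, with $\|D\tau\|_{L^\infty}\lesssim\eps$. Let $J'$ be as in Lemma \ref{lem hom}. By Lemma \ref{lem tele}, Proposition \ref{pro comm} and \eqref{eq step},
\[
\|S_{J'}u'-L_\tau S_{J'}u\|\lesssim\eps\log M.
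\]
By \eqref{eq hom1}, the left-hand side equals $|Q'|^{1/2}\|\sigma(\gamma_{w,\ell'})-\sigma(\gamma_{1/2,\ell})\|+O(\eps)$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq rate lip}]
Take $n,N,F,H$ from Proposition \ref{pro cube}. Let $\eps=N^{-3}$ and $\eta=\eps\log(1/\eps)$. Let $M\approx N^{64}$ be a power of $16$, and put $\ell_k=(4M^2)^{-k}$. We will use Lemma \ref{lem hom} with $B=4$, so that $\delta\lesssim N^{-7}$.

\medskip\noindent\textbf{Step 1. The signal and the deformation.}
We define \emph{cells} of level $k$, which are intervals of length $\ell_k$ carrying a label in $\{\pm1\}^k$. The only cell of level $0$ is $[0,1]$. A cell of level $k-1$ with label $y'$ is subdivided in two stages.
\begin{itemize}
\item Cut it into $M$ equal intervals. Cut each of these into two \emph{parts}, in the ratio $(1+\eps):(1-\eps)$, labelled $(y',+1)$ and $(y',-1)$.
\item Cut a part with label $(y',\pm1)$ into $M$ equal intervals, of length $2(1\pm\eps)\ell_k$. Each of these consists of a cell of level $k$ with that label, followed by a \emph{gap} of length $(1\pm2\eps)\ell_k$.
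\end{itemize}
For a function $P$ on $\{\pm1\}^k$ set
\[
u_k^\eps[P]=2^{k/2}\sum_{I\text{ of level }k}P(\operatorname{label}I)\,\one_{Q_I}.
\]
The cells with a given label have total length $4^{-k}$, so $\|u_k^\eps[P]\|=\|P\|$. Define $u_k^0[P]$ in the same way, with $0$ in place of $\eps$, and let $f=u_N^0[F]$.

Let $\Phi_1$ be the increasing piecewise affine map of $\bR$ that sends the gaps and the cells of level $N$ of the first construction onto those of the second, and is the identity outside $[0,1]$. Its slopes are $1$ and $(1\pm2\eps)^{-1}$. Let $\tau$ be the field $(x_1-\Phi_1(x_1),0,\dots,0)$, multiplied by a fixed cutoff in $(x_2,\dots,x_d)$ equal to $1$ on $[0,1]^{d-1}$. Then $\tau$ has compact support and
\[
\|\tau\|_{L^\infty}+\|D\tau\|_{L^\infty}\lesssim\eps,\qquad L_\tau f=u_N^\eps[F].
\]

\medskip\noindent\textbf{Step 2. Removal of one level.}
Let $P\ge0$ on $\{\pm1\}^k$ and write $P_\pm=P(\cdot,\pm1)$. The function $u=u_k^\eps[P]$ is of type $(2\ell_k,M,4)$, the intervals being the parts. Let $w_\pm=1/(2\pm2\eps)$, and consider the nonnegative unit vectors
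\[
\xi^\pm=w_\pm^{-1/2}\sigma(\gamma_{w_\pm,\,2(1\pm\eps)\ell_k}),\qquad\nu^\eps=\nu\big((1+\eps)/2,\ell_{k-1}/M\big).
\]
On a part with label $(y',\pm1)$, the function $u_q$ equals $2^{(k-1)/2}(1\pm\eps)^{-1/2}\xi_q^\pm P_\pm(y')$. So $u_q$ is of type $(\ell_{k-1}/M,M,4)$, the intervals now being the cells of level $k-1$. By \eqref{eq two},
\[
(u_q)_{q'}=u_{k-1}^\eps\big[\,|(V_k^\eps P)_{q,q'}|\,\big],
\]
where
\begin{align*}
(V_k^\eps P)_{q,\emptyset}&=\tfrac12\big(\sqrt{1+\eps}\,\xi_q^+P_++\sqrt{1-\eps}\,\xi_q^-P_-\big),\\
(V_k^\eps P)_{q,q'}&=\tfrac12\big(\sqrt{1-\eps}\,\xi_q^+P_+-\sqrt{1+\eps}\,\xi_q^-P_-\big)\nu^\eps_{q'},\qquad q'\ne\emptyset.
\end{align*}
The map $V_k^\eps$ is a linear isometry that acts only on the variable $y_k$. The same holds with $0$ in place of $\eps$, in which case $\xi^+=\xi^-\eqqcolon\xi^0$.

By Lemma \ref{lem cont}, $\|\xi^\pm-\xi^0\|+\|\nu^\eps-\nu^0\|\lesssim\eta$. Since these are unit vectors, $\langle\xi^\pm,\xi^0\rangle$ and $\langle\nu^\eps,\nu^0\rangle$ equal $1+O(\eta^2)$. Expanding the square roots, we obtain in operator norm
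\begin{equation}\label{eq V}
V_k^\eps=V_k^0+O(\eta),\qquad(V_k^0)^*V_k^\eps=I+\frac\eps2Y_k+O(\eta^2).
\end{equation}

\medskip\noindent\textbf{Step 3. Accumulation of the errors.}
Define families of functions on $\{\pm1\}^k$ by $\mathbf F_N^\eps=\mathbf F_N^0=F$, $\mathbf H_N=H$ and
\[
\mathbf F_{k-1}^\eps=|V_k^\eps\mathbf F_k^\eps|,\qquad\mathbf F_{k-1}^0=V_k^0\mathbf F_k^0,\qquad\mathbf H_{k-1}=V_k^0\mathbf H_k.
\]
The members of $\mathbf F_k^0$ and $\mathbf H_k$ are nonnegative multiples of the functions $F^{[k]}(\cdot\,;p)$ and $H^{[k]}(\cdot\,;p)$. They are thus nonnegative, and inserting a modulus in their recursions would change nothing.

We apply \eqref{eq hom2} $2N$ times, summing in $\ell^2$ over the families. At level $0$ all the signals are nonnegative multiples of $\one_{[0,1]^d}$, whose scattering transform has norm one. Hence
\begin{equation}\label{eq red}
\|S_JL_\tau f-S_Jf\|=\|\mathbf F_0^\eps-\mathbf F_0^0\|+O(N\delta).
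\end{equation}
The first relation in \eqref{eq V} gives $\|\mathbf F_k^\eps-\mathbf F_k^0\|\lesssim N\eta$. For $l>k$ the isometry $V_l^0$ commutes with $Y_k$, so $\langle Y_k\mathbf F_k^0,\mathbf H_k\rangle=\langle Y_kF,H\rangle$. Using $\mathbf H_{k-1}\ge0$ and the second relation in \eqref{eq V}, we deduce
\[
\langle\mathbf F_{k-1}^\eps,\mathbf H_{k-1}\rangle\ge\langle V_k^\eps\mathbf F_k^\eps,V_k^0\mathbf H_k\rangle\ge\langle\mathbf F_k^\eps,\mathbf H_k\rangle+\frac\eps2\langle Y_kF,H\rangle-CN\eta^2.
\]
Sum over $k$. Since $\langle\mathbf F_0^0,\mathbf H_0\rangle=\langle F,H\rangle$ and $\|\mathbf H_0\|\le1$,
\[
\|\mathbf F_0^\eps-\mathbf F_0^0\|\ge\langle\mathbf F_0^\eps-\mathbf F_0^0,\mathbf H_0\rangle\ge\frac\eps2\langle YF,H\rangle-CN^2\eta^2.
\]
As $N^2\eta^2+N\delta\lesssim\eps$, Proposition \ref{pro cube} and \eqref{eq red} give $\|S_JL_\tau f-S_Jf\|\gtrsim n\eps$ for large $n$.

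A sufficiently fine mollification of $\tau$ belongs to $\mathcal T$, has $C^1$ norm $O(\eps)$, and changes $L_\tau f$ by at most $\eps$ in $L^2$. By \eqref{eq moll}, restricting the spectrum of $f$ to $|\omega|\le R$ changes $f$ by $O(\eps)$ as soon as $R\ge\eps^{-2}\ell_N^{-1}$. For such $R$ we get $\cL_1(R)\gtrsim n$. Since $\log(\eps^{-2}\ell_N^{-1})\lesssim N\log N\lesssim n\log^5n$, we can choose $n\approx\log R/(\log\log R)^5$.
\end{proof}

This completes the proof of Theorem \ref{thm rate}.

\begin{proof}[Proof of Corollary \ref{cor}]
The conditions are sufficient by Theorems \ref{thm lip} and \ref{thm hol}. They are necessary by Theorem \ref{thm rate}, because \eqref{eq iff} implies $\cL_\alpha(R)=O(\log^sR)$.

For the last claim, let $\mathcal X_k$ be the set of $f\in H^s_{\log}$ such that $\|S_0L_\tau f-S_0f\|\le k\|\tau\|_{C^\alpha}$ for all $\tau\in\mathcal T$. This set is closed and translation invariant. Suppose that it contains a ball of radius $r$; by density we may take the centre $f_0$ in $C_c^\infty$. If $\|f\|_{s,0}<r$, then $f+f_0(\cdot-x)\in\mathcal X_k$ for every $x$.

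Fix $\tau\in\mathcal T$. For large $|x|$, the operator $L_\tau$ leaves $f_0(\cdot-x)$ unchanged. For any $g\in L^2$ and any path $p=(\lambda_1,\dots,\lambda_m)$,
\[
|S_0[p](g+f_0(\cdot-x))-S_0[p]g|\le\big(|f_0|*|\psi_{\lambda_1}|*\dots*|\psi_{\lambda_m}|*|\phi|\big)(\cdot-x),
\]
which tends to zero pointwise as $|x|\to\infty$. Fatou's lemma then gives $f\in\mathcal X_k$, and \eqref{eq iff} follows by homogeneity. Hence, when \eqref{eq iff} fails, every $\mathcal X_k$ is nowhere dense.
\end{proof}

\end{document}
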